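\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\title[Optimal estimation under singular repulsion]{Optimal estimation for discretely observed particle systems with singular repulsion}
\author{Claude}
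\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately the repulsion parameter $\beta$ of a Dyson-type system of $N$ particles can be estimated from $n$ equally spaced snapshots on a fixed time interval. All values $\beta>0$ are allowed, including those for which particles collide. Let $\eps_N\to0$ be the noise variance. If $n\eps_N\to0$, and in particular if $n$ is fixed, we prove local asymptotic normality at the rate $\sqrt{N/\eps_N}$, identify the Fisher information, show that linear statistics carry all of it, and construct an efficient estimator. For the random matrix scaling $\eps_N=1/N$ we find the minimax rate for every subexponential $n$. It equals $N$ when $n=O(N)$. When $n/N\to\infty$, it equals $N$ for $\beta>1$, $N\sqrt{\log(n/N)}$ for $\beta=1$, and $N(n/N)^{(1-\beta)/4}$ for $\beta<1$. The proofs use no estimates of transition densities. They rest on a coupling in which the repulsion itself absorbs the singular part of a change of parameter.
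\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of many matrix-valued diffusions form particle systems in which neighbours repel with a force inversely proportional to their distance. The prototype is due to Dyson \cite{Dys}. The strength $\beta$ of the repulsion acts on two scales. It sets the speed at which the empirical measure spreads, and it decides how often two particles come close and whether they collide. An observer who wants to estimate $\beta$ may use either effect.

For particle systems with regular coefficients, estimation on a fixed time interval as $N\to\infty$ goes back to Kasonga \cite{Kas}. Della Maestra and Hoffmann \cite{DH} proved local asymptotic normality (LAN) under continuous observation, and contrast estimators for high-frequency data were analysed in \cite{AHPP}. Heidari and Podolskij \cite{HP} proved LAN for discretely observed independent McKean--Vlasov diffusions. They point out that their method does not reach the particle system itself, for lack of transition density bounds in growing dimension. In fixed dimension, small-noise diffusions sampled at a fixed mesh are treated in \cite{GLV}. For singular repulsion, earlier statistical work includes long-time estimation for Bessel processes \cite{HW}, recovery of the initial measure from one snapshot \cite{MNPRT}, and recovery of $\beta$ from edge limits \cite{GL}.

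The closest work is that of Amorino, Ma{\l}ecki and Shevchenko \cite{AMS}. They consider
\begin{equation}\label{eq:AMS}
dX^i_t=\sqrt{\eps_N}\,\sigma(X^i_t)\,dB^i_t+b_0(X^i_t)\,dt+\frac\beta N\sum_{j\ne i}\frac{H(X^i_t,X^j_t)}{X^i_t-X^j_t}\,dt
\end{equation}
with a symmetric kernel $H\ge0$, and estimate $\beta$ from the second empirical moment, whose equation has no singular term. Their estimator is asymptotically normal at the rate $r_N=\sqrt{N/\eps_N}$ when the number $n$ of observations is much larger than $r_N$. No lower bound is proved there. This leaves open what the best rate and variance are, and how many observations they require.

We answer these questions for the systems with $H(x,x)=\sigma^2(x)/2$ and vanishing noise. The relation between $H$ and $\sigma$ says that the particles look locally like Dyson's, with the same $\beta$ everywhere. It holds in all three examples of \cite{AMS}.

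\subsection{Motivation and main idea}

Take Dyson Brownian motion with $\eps_N=1/N$,
\[
dX_t=N^{-1/2}\,dB_t+\beta S(X_t)\,dt,\qquad S(x)_i=\frac1{2N}\sum_{j\ne i}\frac1{x_i-x_j}.
\]
Girsanov's formula compares two values of $\beta$ at a cost proportional to the time integral of $|S(X_t)|^2$. For $\beta<1$ collisions make this integral infinite. For $\beta>1$ it is finite, but it counts close encounters that take place between observation times and are never seen. It therefore cannot give the information in the snapshots.

We use instead the elementary inequality
\begin{equation}\label{eq:elementary}
(y-x)\Bigl(\frac\vartheta y-\frac\beta x\Bigr)\le\bigl(\sqrt\vartheta-\sqrt\beta\bigr)^2,\qquad x,y>0.
\end{equation}
If two systems with parameters $\beta$ and $\vartheta$ are driven by the same noise, then by \eqref{eq:elementary} a pair of particles contributes only $O((\vartheta-\beta)^2)$ to their separation, however close the pair is. We can therefore correct the difference of the drifts at distances above a scale $\ell$ and leave it uncorrected below $\ell$. A small feedback brings the two systems together at the next observation time. The cost of this control bounds the relative entropy between the laws of the snapshots.

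For $n\ll N$ the argument shows that a change of $\beta$ cannot be distinguished from the addition of a regular external drift. A second coupling removes the part of that drift which leaves no macroscopic trace at the observation times. The remaining likelihood ratio is a function of linear statistics, and LAN follows.

For $n\gg N$ the following heuristic count predicts the answer. A gap of size $(nN)^{-1/2}$, which is the displacement of a particle in one time step, carries information of order one. A given gap is that small with probability about $(N/n)^{(1+\beta)/2}$. The data thus contain about $N^2(n/N)^{(1-\beta)/2}$ such gaps, and for $\beta<1$ this exceeds the macroscopic information $N^2$. We prove that the prediction is correct.

Several tools come from elsewhere. Coupling by change of measure is due to Arnaudon, Thalmaier and Wang \cite{ATW}, and the singular feedback to Wang \cite{Wan}. Monotonicity of gaps appears in \cite{Tsa,AH}. The dual linearized equation comes from the fluctuation theory of \cite{Isr,Ben,Unt}. The relation between logarithmic energy and the $L^3$ norm of the density is Voiculescu's \cite{Voi}, and we pass from convergence of energies to strong convergence of velocities in the spirit of \cite{SS}.

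\subsection{Outline}

Section~\ref{s:results} states the assumptions and results, and Section~\ref{s:examples} discusses three examples. Section~\ref{s:prelim} contains the estimates on the particle system and its mean-field limit. Local asymptotic normality and efficiency are proved in Section~\ref{s:lan}, and the minimax rates in Section~\ref{s:rates}.

\section{Assumptions and main results}\label{s:results}

\subsection{Assumptions}

Let $W_N=\{x\in\R^N:x_1<\dots<x_N\}$ and fix $T>0$. We consider the $\overline W_N$-valued solution of
\begin{equation}\label{eq:model}
dX^i_t=\sqrt{\eps_N}\,dB^i_t+b_N(X^i_t)\,dt+\frac\beta N\sum_{j\ne i}\Bigl(\frac1{2(X^i_t-X^j_t)}+K(X^i_t,X^j_t)\Bigr)dt,
\end{equation}
where $\beta>0$ is unknown. We observe $X$ at the times $t_m=m\Delta_n$, $0\le m\le n$, with $\Delta_n=T/n$. The law of the observations is denoted by $\PP_\beta$. Put $\delta_N=r_N^{-1}=\sqrt{\eps_N/N}$. We write $C_b^\infty$ for the functions that are bounded together with all their derivatives, and $\mu^x$ for the empirical measure of $x\in\R^N$.

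The following conditions are assumed throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $N^{-1}\le\eps_N\le1$ and $\eps_N\to0$.
\item\label{A2} $b_N=b+\eps_N\tilde b$, where $b',\tilde b\in C_b^\infty(\R)$, and $K\in C_b^\infty(\R^2)$.
\end{enumerate}
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $X_0=x^N\in W_N$ is deterministic. The measures $\mu^{x^N}$ have bounded second moments and converge weakly to a measure $\mu_0$.
\item\label{I2} $\displaystyle\lim_{L\to0}\limsup_{N\to\infty}\frac1{N^2}\sum_{i\ne j}\log\Bigl(1+\frac{L^2}{(x^N_i-x^N_j)^2}\Bigr)=0$.
\end{enumerate}
\begin{enumerate}[label=(D\arabic*)]
\item The sequence $n=n_N$ is constant or tends to infinity.
\end{enumerate}
By the strong law for $U$-statistics, \ref{I1} and \ref{I2} hold almost surely for an ordered sample from a bounded density with finite variance.

\begin{rem}\label{rem:lamperti}
Suppose that in \eqref{eq:AMS} we have $H(x,x)=\sigma^2(x)/2$, $\sigma>0$, and $\sigma,1/\sigma,b_0,H\in C_b^\infty$. Let $\Phi'=1/\sigma$. Then $\Phi(X^i)$ solves \eqref{eq:model} with $b\circ\Phi=b_0/\sigma$, $\tilde b\circ\Phi=-\sigma'/2$ and
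\[
K(\Phi(x),\Phi(y))=\frac1{\Phi(x)-\Phi(y)}\Bigl(\frac{H(x,y)}{\sigma(x)}\,\frac{\Phi(x)-\Phi(y)}{x-y}-\frac12\Bigr).
\]
The bracket belongs to $C_b^\infty$ and vanishes on the diagonal, so \ref{A2} holds.
\end{rem}

We now define the Fisher information. For $g\in C_b^\infty(\R)$ set
\[
\Gamma_g(x,y)=\frac{g(x)-g(y)}{4(x-y)}+\frac{K(x,y)g(x)+K(y,x)g(y)}2 .
\]
By Lemma~\ref{l:meanfield} below, $\mu^{X_t}$ converges to the unique solution $\mu_t=\mu_t^\beta$ of
\begin{equation}\label{eq:limit}
\frac d{dt}\int f\,d\mu_t=\int bf'\,d\mu_t+\beta\iint\Gamma_{f'}\,d\mu_t\,d\mu_t,\qquad f'\in C_b^\infty(\R).
\end{equation}
Let $\HH=L^2([0,T]\times\R,\mu_t(dx)\,dt)$. The velocity field produced by the interaction is
\begin{equation}\label{eq:v}
v=\lim_{L\to0}v^L,\qquad v^L_t(x)=\int\Bigl(\frac{x-y}{2((x-y)^2+L^2)}+K(x,y)\Bigr)\mu_t(dy).
\end{equation}
The limit exists in $\HH$ by Lemma~\ref{l:velocity}.

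A \emph{backward solution} on $[\tau,\tau']\subset[0,T]$ is a function $g_t(x)$, bounded and continuous together with all its $x$-derivatives, such that
\begin{equation}\label{eq:backward}
\partial_tg_t(x)+\partial_x\Bigl(b(x)g_t(x)+2\beta\int\Gamma_{g_t}(x,y)\,\mu_t(dy)\Bigr)=0.
\end{equation}
We extend it by zero outside $[\tau,\tau']$. If $n$ is constant, let $\mathcal T=\{t_0,\dots,t_n\}$. If $n\to\infty$, let $\mathcal T=[0,T]$. Let $\mathcal V$ be the span of the backward solutions on intervals with endpoints in $\mathcal T$, and let $\sP$ be the orthogonal projection of $\HH$ onto the closure of $\mathcal V$. Define
\[
I(\beta)=\|\sP v\|_\HH^2 .
\]
For constant $n$ this is
\[
I_n(\beta)=\sum_{m=0}^{n-1}\sup_g\frac{\bigl(\int_{t_m}^{t_{m+1}}\int v_tg_t\,d\mu_t\,dt\bigr)^2}{\int_{t_m}^{t_{m+1}}\int g_t^2\,d\mu_t\,dt},
\]
where $g$ ranges over the backward solutions on $[t_m,t_{m+1}]$. For $n\to\infty$ the projection is the identity, by Lemma~\ref{l:backward}, and $I(\beta)$ equals
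\[
I_\infty(\beta)=\int_0^T\!\!\int v_t^2\,d\mu_t\,dt=\lim_{n\to\infty}I_n(\beta).
\]

To construct estimators we need identifiability on a compact interval $\Theta\subset(0,\infty)$. This condition is assumed only where it is mentioned.
\begin{enumerate}[label=(D\arabic*),start=2]
\item\label{D2} The map $\beta\mapsto(\mu^\beta_t)_{t\in\mathcal T}$ is injective on $\Theta$, and $I>0$ on $\Theta$.
\end{enumerate}
When $n\to\infty$, it holds automatically in the setting of Remark~\ref{rem:lamperti}. Indeed, for $g\circ\Phi=\sigma\tanh$ the kernel $\Gamma_g$ becomes $H(x,y)(\tanh x-\tanh y)/(2(x-y))$, whose integral is positive. Hence \eqref{eq:limit} determines $\beta$, and $v\ne0$ by \eqref{eq:vGamma} below. In the examples of Section~\ref{s:examples}, \ref{D2} holds for every $n\ge1$.

\subsection{Results for low and moderate sampling frequencies}

Our first theorem identifies the limit experiment. It applies even when $n=1$, and it does not distinguish between colliding and non-colliding systems.

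\begin{thm}[Local asymptotic normality]\label{t:lan}
Suppose that $n_N\eps_N\to0$, and let $\beta>0$. There are centred linear statistics
\[
\xi_N=\frac{r_N}N\sum_{m=0}^n\sum_{i=1}^N\Bigl(f_{N,m}(X^i_{t_m})-\E_\beta f_{N,m}(X^i_{t_m})\Bigr),
\]
with deterministic smooth functions $f_{N,m}$, such that $\xi_N\to\mathcal N(0,I(\beta))$ in law under $\PP_\beta$ and, for every bounded sequence $(h_N)$,
\[
\log\frac{d\PP_{\beta+h_N/r_N}}{d\PP_\beta}=h_N\xi_N-\frac{h_N^2}2I(\beta)+o_{\PP_\beta}(1).
\]
\end{thm}

By the convolution and local minimax theorems \cite{LY}, $I(\beta)^{-1}$ is the optimal asymptotic variance. The next theorem shows that it is attained.

\begin{thm}[Efficient estimation]\label{t:eff}
Suppose that $n_N\eps_N\to0$ and that \ref{D2} holds. There are estimators $\widehat\beta_N$ such that, for every $\beta\in\Theta$,
\[
r_N(\widehat\beta_N-\beta)=\frac{\xi_N}{I(\beta)}+o_{\PP_\beta}(1)\xrightarrow[N\to\infty]{\mathcal L}\mathcal N\bigl(0,I(\beta)^{-1}\bigr).
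\]
In particular, $\widehat\beta_N$ is regular and asymptotically efficient.
\end{thm}

\subsection{Optimal rates at arbitrary sampling frequencies}

For $\alpha\ge0$ and $\zeta>0$ define
\[
\kappa_\alpha(\zeta)=1+\int_{\zeta\wedge1}^1y^{\alpha-2}\,dy,\qquad r_{N,n}(\beta)=N\,\kappa_\beta\bigl(\sqrt{N\Delta_n}\bigr)^{1/2}.
\]
Thus $r_{N,n}(\beta)\asymp N$ if $n=O(N)$, while for $n/N\to\infty$
\[
r_{N,n}(\beta)\asymp
\begin{cases}
N,&\beta>1,\\
N\sqrt{\log(n/N)},&\beta=1,\\
N(n/N)^{(1-\beta)/4},&\beta<1.
\end{cases}
\]

\begin{thm}[Minimax rates]\label{t:rates}
Let $\eps_N=1/N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\beta>0$ there are $C,c>0$ such that, for all $N$, $n$ and $|\vartheta-\beta|\le\beta/2$,
\begin{equation}\label{eq:KLmain}
\KL(\PP_\beta\,|\,\PP_\vartheta)\le C\,r_{N,n}(\beta)^2(\vartheta-\beta)^2,
\end{equation}
and
\[
\liminf_{N\to\infty}\ \inf_{\widehat\beta}\ \sup_{|\vartheta-\beta|\le1/N}\PP_\vartheta\bigl(r_{N,n}(\vartheta)\,|\widehat\beta-\vartheta|>c\bigr)\ge\frac14 .
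\]
\item Suppose that \ref{D2} holds and that $\log n_N=o(N)$. Then
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\ \inf_{\widehat\beta}\ \sup_{\beta\in\Theta}\PP_\beta\bigl(r_{N,n}(\beta)\,|\widehat\beta-\beta|>M\bigr)=0.
\]
\end{enumerate}
The infima are over all estimators based on the observations.
\end{thm}

One snapshot therefore gives the same rate as $N$ snapshots. In the regime $N\Delta_n\to0$ of \cite{AMS}, the rate $N$ is optimal exactly when $\beta>1$. Part (b) also shows that, for $\beta\le1$, Theorem~\ref{t:lan} does not extend to $n\gg N$.

\begin{rem}
We do not identify sharp constants when $n\eps_N$ stays away from zero. Non-vanishing noise and a non-constant ratio $H(x,x)/\sigma^2(x)$, both allowed in \cite{AMS}, are not covered. Our estimators involve the transition semigroup and are less explicit than the estimator of \cite{AMS}.
\end{rem}

\section{Examples}\label{s:examples}

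In this section the initial positions lie in a fixed compact set. Let $Y_N(t)$ be the second empirical moment in the coordinates of \eqref{eq:AMS}. In each example the first two moments solve linear equations with martingale terms of order $\delta_N$; see \cite[Sections~1.1 and~3]{AMS}. Consequently $\Var Y_N(T)=O(\delta_N^2)$, and $\E_\beta Y_N(T)$ is affine in $\beta$ with slope bounded away from zero.

This gives \ref{D2} for every $n$. The second moment of $\mu_T^\beta$ determines $\beta$. If $I_1(\beta)$ were zero, Theorem~\ref{t:lan} would make $\PP_\beta$ and $\PP_{\beta+h\delta_N}$ asymptotically indistinguishable for all $h$, whereas $Y_N(T)$ separates them for large $h$. Finally $I_n\ge I_1$.

\subsection{Dyson Brownian motion}

Here $b_N=0$ and $K=0$. Write $\rho_t$ for the density of $\mu_t$ and $\mathfrak s(\nu)=\iint\log|x-y|\,\nu(dx)\nu(dy)$. We show after Lemma~\ref{l:velocity} that
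\begin{equation}\label{eq:dysonI}
I_\infty(\beta)=\frac{\pi^2}{12}\int_0^T\!\!\int\rho_t(x)^3\,dx\,dt=\frac{\mathfrak s(\mu_T)-\mathfrak s(\mu_0)}{4\beta}.
\end{equation}
The information is thus proportional to the increase of free entropy.

The estimator of \cite{AMS} has asymptotic variance $J_\infty^{-1}$, where
\[
J_\infty=\int_0^T\frac{dt}{16\int x^2\,d\mu_t}=\int_0^T\frac{(\int xv_t\,d\mu_t)^2}{\int x^2\,d\mu_t}\,dt .
\]
By Cauchy--Schwarz, $J_\infty\le I_\infty$. Equality requires $v_t(x)$ to be proportional to $x$, as it is for a centred semicircle law. Otherwise $I_n>J_\infty$ for some fixed $n$. A bounded number of snapshots then gives a smaller variance than the second moment gives from the whole trajectory. The gain can be arbitrarily large. If $\mu_0$ is uniform on $\{1\le|x|\le1+a\}$, then $J_\infty\le T/16$. As $a\to0$, $\mathfrak s(\mu_0)\to-\infty$, while $\mathfrak s(\mu_T)$ stays bounded below by comparison with the system started at the origin (Lemma~\ref{l:compare}).

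\subsection{Dyson Ornstein--Uhlenbeck process}

For $b_N(x)=-\theta x$ and $K=0$, all three theorems apply. Formula \eqref{eq:dysonI} holds with $\theta T$ added to the last numerator.

\subsection{Laguerre particle systems}

Take $\eps_N=1/N$, $\sigma(x)=2\sqrt x$, $b_0\equiv c$ and $H(x,y)=x+y$. Assume that $c>\max\Theta$ and that the initial positions are bounded away from zero. The square roots $y_i$ of the particles form a radial Dunkl process of type $B$ \cite{Dem}, with drift
\[
\frac{c_N}{2y_i}+\frac\beta{2N}\sum_{j\ne i}\Bigl(\frac1{y_i-y_j}+\frac1{y_i+y_j}\Bigr),\qquad c_N=c-\beta+\frac{\beta-1}N .
\]
This has the form \eqref{eq:model}, with coefficients that satisfy \ref{A2} away from the origin. We check that the origin is not approached.

Let $\tilde y$ be the stationary reversible process obtained by adding the drift $-\theta\tilde y_i$, driven by the same noise. The numbers $\sqrt{2N\theta}\,\tilde y_i(0)$ are distributed as the singular values of a bidiagonal matrix with independent chi entries \cite{DE}. The degrees of freedom are $Nc_N+1+\beta(N-i)$ on the diagonal and $\beta(N-i)$ below it. By diagonal dominance, all $\sqrt\theta\,\tilde y_i(0)$ lie in a fixed compact subset of $(0,\infty)$ with probability tending to one. For large $\theta$ we then have $\tilde y\le y$ at time zero. This order persists, because at a positive maximum of $\tilde y_i-y_i$ the difference of the drifts is negative.

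By reversibility, $2(\tilde y_1(t)-\tilde y_1(0))$ is the difference of a forward and a backward Brownian increment, each of variance $t/N$. Hence $y_1$ stays above a positive constant on $[0,T]$ with probability tending to one, uniformly in $\beta$. Changing the coefficients near the origin alters the laws by $o(1)$ in total variation. The LAN expansion, Theorem~\ref{t:eff} and both minimax statements of Theorem~\ref{t:rates} therefore hold for this model.

\section{The particle system and its mean-field limit}\label{s:prelim}

\subsection{Finite-particle preliminaries}

For $x,y\in\R^N$ put $\langle x,y\rangle=N^{-1}\sum_ix_iy_i$, $\|x\|^2=\langle x,x\rangle$, $x_{ij}=x_i-x_j$ and $\gamma_i(x)=x_{i+1}-x_i$. Gradients refer to this scalar product, so $(\nabla F)_i=N\partial_iF$. Functions of one variable act on vectors coordinatewise. We drop the indices of $\eps_N$, $\delta_N$ and $\Delta_n$. Parameters stay in a compact subset of $(0,\infty)$, and constants do not depend on $N$, $n$ or the scale $\ell$.

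For $\ell>0$ let $\chi_\ell(y)=\ell^2/(y^2+\ell^2)$, and define
\begin{gather*}
\sK(x)_i=\frac1N\sum_{j\ne i}K(x_i,x_j),\qquad
\Sigma_\ell(x)=\frac1{8N^2}\sum_{i\ne j}\log(x_{ij}^2+\ell^2),\qquad
\Pi_\ell(x)=\frac1{N^2}\sum_{i\ne j}\chi_\ell(x_{ij}),\\
S^\ell(x)_i=(\nabla\Sigma_\ell(x))_i=\frac1{2N}\sum_{j\ne i}\frac{1-\chi_\ell(x_{ij})}{x_{ij}},\qquad A_\ell=\langle S^\ell,S\rangle .
\end{gather*}

Let $\mathcal S$ be the space of bounded Borel functions $u_t(x)$ that are Lipschitz in $x$, uniformly in $t$. It is dense in $\HH$ and contains $\mathcal V$. A \emph{forced system} is
\begin{equation}\label{eq:forced}
dX_t=\sqrt\eps\,dB_t+\beta S(X_t)\,dt+\sa_t(X_t)\,dt,\qquad\sa_t=b_N+\beta\sK+\eta u_t,\qquad X_0=x^N,
\end{equation}
where $u\in\mathcal S$ and $\eta=\eta_N\to0$. The law of its observations is denoted by $\PP_{\beta,\eta u}$. There is a constant $\Lambda\ge1$, independent of $u$ for large $N$, such that $\sa_t$ is $\Lambda$-Lipschitz for $\|\cdot\|$ and for $\|\cdot\|_\infty$, and
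\begin{equation}\label{eq:aLip}
|\sa_t(x)_i-\sa_t(x)_j|\le\Lambda|x_{ij}| .
\end{equation}

The field $-S$ is the gradient of a convex function on $W_N$. By \cite{Cep} and Picard iteration, \eqref{eq:forced} has a unique solution, as a multivalued equation, for every continuous driving path, and the solution is a non-anticipating function of that path. For a Brownian path and $\sa=0$, it is shown in \cite{CL97} that $\int_0^Tdt/\gamma_i(X_t)<\infty$ and that there is no boundary term. Both properties persist when an adapted drift with square-integrable paths is added, because the law of the driving path remains absolutely continuous. In particular $X_t\in W_N$ for almost every $t$, and It\^o's formula applies.

Since $0\le\langle x,S(x)\rangle\le1/4$, It\^o's formula and Gronwall's lemma give a constant $R_0\ge1$ with
\begin{equation}\label{eq:moment}
\E\sup_{t\le T}\|X_t\|^2\le R_0^2,\qquad\PP\Bigl(\sup_{t\le T}\|X_t\|>R_0\Bigr)\to0 .
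\end{equation}

For $x,y\in W_N$ and $0<\ell\le\infty$, with the convention $\chi_\infty=1$, we have
\begin{equation}\label{eq:pair}
\bigl\langle y-x,\ \vartheta S(y)-\beta S(x)-(\vartheta-\beta)S^\ell(x)\bigr\rangle\le C(\vartheta-\beta)^2\,\Pi_\ell(x).
\end{equation}
Indeed, the left side equals
\[
\frac1{4N^2}\sum_{i\ne j}(y_{ij}-x_{ij})\Bigl(\frac\vartheta{y_{ij}}-\frac{\vartheta-(\vartheta-\beta)\chi_\ell(x_{ij})}{x_{ij}}\Bigr),
\]
and \eqref{eq:elementary} applies to each term. Taking $\ell=\infty$, we see that two systems with parameters $\beta$ and $\vartheta$, the same noise and forcing, and $Y_\tau=X_\tau$ satisfy
\begin{equation}\label{eq:sync}
\|Y_t-X_t\|^2\le C(\vartheta-\beta)^2(t-\tau).
\end{equation}
Taking $\vartheta=\beta$, we see that a shift of $B$ by $\int_0^\cdot\phi_r\,dr$ moves $X_t$ by at most $C\sqrt\eps\int_0^t\|\phi_r\|\,dr$. The Gaussian Poincar\'e inequality on Wiener space then gives, for any starting point and any Lipschitz $F\in C^1$,
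\begin{equation}\label{eq:poincare}
\Var F(X_t)\le C\delta^2t\;\E\|\nabla F(X_t)\|^2 .
\end{equation}

\begin{lemma}[Cost of a coupling]\label{l:entropy}
Let $X$ be a forced system with parameter $\beta$ and forcing $\eta u$. Let $Y$ solve the equation with parameter $\vartheta$, forcing $\eta u'$, the same noise, and a further adapted drift $-U_t$. If $Y_{t_m}=X_{t_m}$ for all $m$, then
\[
2\TV(\PP_{\beta,\eta u},\PP_{\vartheta,\eta u'})^2\le\KL(\PP_{\beta,\eta u}\,|\,\PP_{\vartheta,\eta u'})\le\frac1{2\delta^2}\,\E\int_0^T\|U_t\|^2\,dt .
\]
\end{lemma}

\begin{proof}
The process $Y$ is the image of $B-\eps^{-1/2}\int_0^\cdot U_t\,dt$ under the solution map of the second system. The relative entropy of this path with respect to Wiener measure is at most $(2\eps)^{-1}\E\int_0^T\sum_i(U^i_t)^2dt$; see \cite{Leh}. Entropy decreases under measurable maps, and the observations of $Y$ have law $\PP_{\beta,\eta u}$. The first inequality is Pinsker's.
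\end{proof}

\subsection{Control of small gaps}

\begin{lemma}[Comparison of gaps]\label{l:compare}
Let $X$ and $Y$ be $\overline W_N$-valued processes with the same martingale part and integrable drifts $\beta S(X)+\sa$ and $\beta S(Y)+\sa'$. Suppose that
\[
\sa_{i+1}-\sa_i\ge-\lambda\gamma_i(X),\qquad\sa'_{i+1}-\sa'_i\le-\lambda\gamma_i(Y)
\]
for some $\lambda\ge0$. Then $e^{\lambda t}\sum_i(\gamma_i(Y_t)-\gamma_i(X_t))_+$ is non-increasing.
\end{lemma}

\begin{proof}
As a function of the gaps,
\[
D_i(\gamma):=S_{i+1}-S_i=\frac1{2N}\Bigl(\frac2{\gamma_i}-\sum_{j\ne i,i+1}\frac{\gamma_i}{d_{ij}(d_{ij}+\gamma_i)}\Bigr),
\]
where $d_{ij}$ is the distance from $x_j$ to $[x_i,x_{i+1}]$. Thus $D_i$ increases in $\gamma_k$ for $k\ne i$, whereas $\sum_iD_i=S_N-S_1$ decreases in every gap. For any set $E$ of indices, $\sum_{i\in E}D_i$ therefore increases in the gaps outside $E$ and decreases in the gaps in $E$. Choosing $E=\{i:\gamma_i(Y_t)>\gamma_i(X_t)\}$ gives $\sum_ED_i(\gamma(Y_t))\le\sum_ED_i(\gamma(X_t))$ for almost every $t$. Since $\gamma(Y)-\gamma(X)$ is absolutely continuous, the claim follows by differentiation.
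\end{proof}

We next record some algebra. Let $q:\R\to[0,1]$ be even and non-decreasing on $\R_+$, and put $S^{[q]}(x)_i=(2N)^{-1}\sum_{j\ne i}q(x_{ij})/x_{ij}$. For a triple $i<j<k$ write $y_1=x_{ji}$, $y_2=x_{kj}$, $y_3=y_1+y_2$ and $q_l=q(y_l)$. Grouping terms by triples gives
\begin{align}
4N^3\langle S^{[q]},S\rangle&=\sum_{i\ne j}\frac{q(x_{ij})}{x_{ij}^2}+\sum_{i<j<k}\frac{y_1(q_3-q_1)+y_2(q_3-q_2)}{y_1y_2y_3},\label{eq:three}\\
4N^3\|S^{[q]}\|^2&=\sum_{i\ne j}\frac{q(x_{ij})^2}{x_{ij}^2}+2\sum_{i<j<k}\frac{y_1q_2(q_3-q_1)+y_2q_1(q_3-q_2)}{y_1y_2y_3}.\notag
\end{align}
All summands are non-negative. For $q=1-\chi_\ell$, with $\chi_l=\chi_\ell(y_l)$ for $l=1,2,3$, identity \eqref{eq:three} becomes
\begin{equation}\label{eq:A}
4N^3\ell^2A_\ell=\sum_{i\ne j}\chi_\ell(x_{ij})+\frac12\sum_{i<j<k}\bigl(\chi_1\chi_2+\chi_1\chi_3+\chi_2\chi_3+3\chi_1\chi_2\chi_3\bigr).
\end{equation}
Hence $A_\ell$, like $\Pi_\ell$, is non-increasing in every gap. These formulas and Cauchy--Schwarz give
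\begin{equation}\label{eq:ineqs}
\|S^\ell\|^2\le2A_\ell,\qquad\Pi_\ell\le4N\ell^2A_\ell,\qquad\Pi_\ell\le4\ell A_\ell^{1/2}.
\end{equation}
By It\^o's formula, the drift of $\Sigma_\ell(X_t)$ is
\begin{equation}\label{eq:gen}
\mathcal G_\beta\Sigma_\ell=\beta A_\ell+\frac\eps{4N^2\ell^2}\sum_{i\ne j}(2\chi_\ell^2-\chi_\ell)(x_{ij})+\frac1{4N^2}\sum_{i\ne j}(1-\chi_\ell(x_{ij}))\frac{\sa_i-\sa_j}{x_{ij}} .
\end{equation}
The middle term is at most $\eps\Pi_\ell/(4\ell^2)$ in absolute value.

We will also use that $\kappa_\alpha(\zeta)\ge\zeta^{\alpha-1}$ for $\zeta\le1$. It follows that $\zeta\kappa_\alpha(\zeta)$ is non-decreasing, that is,
\begin{equation}\label{eq:kappa}
\kappa_\alpha(\zeta/M)\le M\kappa_\alpha(\zeta),\qquad M\ge1 .
\end{equation}

\begin{lemma}[Small gaps]\label{l:gaps}
Let $X$ be a forced system with a fixed parameter $\beta$, and put $\Psi_\ell=A_\ell+\eps\ell^{-2}\Pi_\ell$. Let $\alpha=0$, or let $\eps=1/N$ and $\alpha=\beta$. For all $\ell>0$, $0\le s\le\Delta/2$ and $0<t\le T$,
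\begin{align}
\int_0^T\E\Psi_\ell(X_r)\,dr+\Delta\sum_{m=1}^n\E\Psi_\ell(X_{t_m-s})&\le C\kappa_\alpha(\ell/\eps),\label{eq:gapsA}\\
\int_0^T\E\Pi_\ell(X_r)\,dr+t\,\E\Pi_\ell(X_t)&\le C\ell .\label{eq:gapsPi}
\end{align}
\end{lemma}

\begin{proof}
\emph{Reduction to time integrals.} Let $Z$ solve \eqref{eq:forced} with $\sa=0$, and put $C_0=e^{2\Lambda T}$. The system with $\sa(x)=-\Lambda x$ has the law of $e^{-\Lambda t}Z_{\tau(t)}$, where $\tau(t)=(e^{2\Lambda t}-1)/(2\Lambda)\in[t,C_0t]$. By Lemma~\ref{l:compare} and \eqref{eq:aLip}, its gaps are dominated by those of $X_t$. For $\lambda\ge1$, the vector $\lambda Z_\tau$ has the law at time $\lambda^2\tau$ of the system with $\sa=0$ started from $\lambda x^N$. By the same lemma, its gaps dominate those of $Z_{\lambda^2\tau}$. Thus
\[
\gamma(X_t)\ \text{stochastically dominates}\ \gamma(Z_{t'})/(2C_0)\qquad\text{for all }t'\in[C_0t,4C_0t].
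\]
For $t=t_m-s$, this range contains $[C_0t_m,C_0(t_m+\Delta)]$. The functions $\Psi_\ell$ and $\Pi_\ell$ are non-increasing in the gaps, and dividing the configuration by $2C_0$ amounts, up to a constant factor, to multiplying $\ell$ by $2C_0$. After averaging over $t'$, it is therefore enough to prove
\[
a_\ell+\eps\ell^{-2}p_\ell\le C\kappa_\alpha(\ell/\eps),\qquad p_\ell\le C\ell,
\]
where $a_\ell$ and $p_\ell$ are the integrals of $\E A_\ell(Z_t)$ and $\E\Pi_\ell(Z_t)$ over $[0,4C_0T]$. For $\ell\ge1$ these bounds are trivial.

\emph{Scales above $\eps$.} Let $F$ be even, with $F'(y)=q(y)/y$ bounded and Lipschitz, and suppose that $\log|y|\le F(y)\le\frac12\log(1+y^2)$. Apply It\^o's formula to $(4N^2)^{-1}\sum_{i\ne j}F(Z^i-Z^j)$. By \ref{I2} and \eqref{eq:moment},
\begin{equation}\label{eq:energy}
\E\int_0^{4C_0T}\Bigl(\beta\langle S^{[q]},S\rangle(Z_t)+\frac\eps{4N^2}\sum_{i\ne j}F''(Z^i_t-Z^j_t)\Bigr)dt\le C .
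\end{equation}
With $q=1-\chi_\ell$ this yields
\begin{equation}\label{eq:ap}
\beta a_\ell\le C+\frac\eps{4\ell^2}\,p_\ell .
\end{equation}
Since $p_\ell\le C\ell a_\ell^{1/2}$, we obtain $a_\ell\le C$ and $p_\ell\le C\ell$ for $\ell\ge\eps$. If $\eps=1/N$ and $\beta>1$, then \eqref{eq:ineqs} and \eqref{eq:ap} give $(\beta-1)a_\ell\le C$ and $\eps\ell^{-2}p_\ell\le4a_\ell$ for all $\ell$. We may thus assume that $\alpha\le1$.

\emph{Scales below $\eps$.} For $r<\eps$ choose
\[
q(y)=\min\bigl\{y^2r^{-1-\alpha}\eps^{\alpha-1},\ (|y|/\eps)^{1-\alpha},\ 1\bigr\},
\]
with $F(y)=\log|y|$ for $|y|\ge\eps$. Since $\alpha\eps\le\beta/N$, formula \eqref{eq:three} bounds the integrand of \eqref{eq:energy} from below by $\eps(4N^2)^{-1}\sum_{i\ne j}\psi(Z^i-Z^j)$, where
\[
\psi(y)=F''(y)+\frac{\alpha q(y)}{y^2}=(1+\alpha)r^{-1-\alpha}\eps^{\alpha-1}\mathbf 1_{|y|<r}-(1-\alpha)y^{-2}\mathbf 1_{|y|>\eps}.
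\]
The negative part contributes at most $Cp_\eps/\eps\le C$. Let $\varpi(r)$ be the expected time integral of $N^{-2}\#\{i\ne j:|Z^i_t-Z^j_t|<r\}$. We conclude that
\[
\varpi(r)\le Cr\,(1\wedge r/\eps)^\alpha .
\]
This also holds for $r\ge\eps$, since $\varpi(r)\le2p_r$. Now $p_\ell=\int_0^\infty\varpi(r)\,2\ell^2r(r^2+\ell^2)^{-2}dr$ gives $p_\ell\le C\ell$ and $\eps\ell^{-2}p_\ell\le C\kappa_\alpha(\ell/\eps)$. The bound on $a_\ell$ follows from \eqref{eq:ap}.
\end{proof}

\subsection{The limiting equation and its velocity field}

The backward equation preserves smoothness without any regularity of the measures.

\begin{lemma}[Backward solutions]\label{l:backward}
Let $(\mu_t)$ be any weakly continuous curve of probability measures. For $\phi\in C_b^\infty(\R)$ and $\tau'\le T$, equation \eqref{eq:backward} has a backward solution on $[0,\tau']$ with $g_{\tau'}=\phi$. It satisfies $\|g_t\|_{C^k}\le C_k\|\phi\|_{C^k}$ and $|\partial_tg_t(x)|\le C\|\phi\|_{C^2}(1+|x|)$.
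\end{lemma}

\begin{proof}
We first prove the a priori bound. Write the divided difference of $g$ as $\int_0^1g'(y+\theta(x-y))\,d\theta$. Then $\psi=\partial_x^kg$ satisfies
\[
\partial_t\psi+\Bigl(b+\beta\int K(\cdot,y)\,\mu_t(dy)\Bigr)\psi'+\frac\beta2\int\!\!\int_0^1\theta^{k+1}\psi''(y+\theta(x-y))\,d\theta\,\mu_t(dy)=O(\|g_t\|_{C^k}).
\]
Suppose that a function $\psi$ attains its maximum at $x$. For $y\ne x$ put $\varphi(\theta)=\psi(y+\theta(x-y))-\psi(x)$. Then $\varphi\le0$ and $\varphi(1)=\varphi'(1)=0$. The integral $\int_0^1\theta^{k+1}\varphi''\,d\theta$ equals $\varphi(0)$ if $k=0$, and $k(k+1)\int_0^1\theta^{k-1}\varphi\,d\theta$ if $k\ge1$. Both are non-positive, and for $y=x$ we have $\psi''(x)\le0$. The operator therefore satisfies the maximum principle. Using $e^{C(\tau'-t)}\sqrt{1+x^2}$ as a barrier at infinity, we get
\[
\|\partial_x^kg_t\|_\infty\le\|\phi^{(k)}\|_\infty+C_k\int_t^{\tau'}\|g_r\|_{C^k}\,dr .
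\]
Gronwall's lemma gives the first bound, and the equation gives the second.

For existence, let $a>0$. Convolve $\mu_t$ with a Gaussian of variance $a$, replace $b(x)$ by $b(a^{-1}\arctan ax)$, and add $a\partial_x^2g$ to the equation. The remaining terms are then bounded from $C_b^{k+3/2}$ to $C_b^k$, so Duhamel's formula for the heat semigroup produces a smooth solution. The a priori bounds are uniform in $a$, and the Arzel\`a--Ascoli theorem lets us send $a\to0$.
\end{proof}

On a short interval a backward solution is close to its terminal value. Hence, for $\phi\in C_b^\infty$, the function $\phi(x)\mathbf 1_{[\tau,\tau']}(t)$ is approximated in $\HH$ by sums of backward solutions on any sufficiently fine grid. This proves that $\sP$ is the identity when $n\to\infty$, and that $I_n\to I_\infty$.

We shall also need the noiseless system, with $\eps=0$. It stays in $W_N$, because $\|x_t\|$ is bounded and, by \eqref{eq:aLip}, the derivative of $N^{-2}\sum_{i\ne j}\log|x_{ij}|$ is bounded below. Let $\mathsf d$ denote the bounded Lipschitz distance.

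\begin{lemma}[Mean-field limit]\label{l:meanfield}
Equation \eqref{eq:limit} has a unique weakly continuous solution from $\mu_0$ with bounded second moments, and $\mu_t$ has no atoms. For forced systems with parameters $\beta_N\to\beta$, and also for the noiseless system, $\sup_t\mathsf d(\mu^{X_t},\mu_t)\to0$ in probability.
\end{lemma}

\begin{proof}
If $f'\in C_b^\infty$, then $\int f\,d\mu^{X_t}$ has drift bounded by $C(1+\|X_t\|)$ and a martingale part of order $\delta$. Together with \eqref{eq:moment}, this gives tightness, and It\^o's formula shows that every limit point solves \eqref{eq:limit}. Let $\mu$ and $\mu'$ be two solutions. Apply Lemma~\ref{l:backward} to $(\mu+\mu')/2$ and put $f_t(x)=\int_0^xg_t$. Then $\int f_t\,d(\mu_t-\mu'_t)$ is constant in time. Since the terminal value is arbitrary, $\mu=\mu'$. The absence of atoms follows from \eqref{eq:gapsPi} for $t>0$ and from \ref{I2} for $t=0$.
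\end{proof}

\begin{lemma}[Strong convergence of the velocity]\label{l:velocity}
The limit \eqref{eq:v} exists in $\HH$. Let $X$ be a forced system with parameter $\beta$, and let $\ell=\ell_N\to0$ with $\ell/\eps\to\infty$. For every $u\in\mathcal S$,
\[
\E\int_0^T\bigl\|(S^\ell+\sK-u_t)(X_t)\bigr\|^2dt\longrightarrow\|v-u\|_\HH^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathsf c_a(y)=a/(\pi(y^2+a^2))$ and $\rho^a=\mu^x*\mathsf c_a$. In the notation of \eqref{eq:A}, a residue calculation gives
\[
\int\mathsf c_{\ell/2}(y-x_i)\,\mathsf c_{\ell/2}(y-x_j)\,\mathsf c_{\ell/2}(y-x_k)\,dy=\frac{\chi_1\chi_2+\chi_1\chi_3+\chi_2\chi_3+3\chi_1\chi_2\chi_3}{4\pi^2\ell^2}.
\]
Summing over all triples of indices, distinct or not, we find
\begin{equation}\label{eq:cube}
\Bigl|A_\ell-\frac{\pi^2}{12}\|\rho^{\ell/2}\|_{L^3}^3\Bigr|\le\frac{\Pi_\ell}{8N\ell^2}+\frac1{8N^2\ell^2}.
\end{equation}

Fix $L>\ell$ and apply \eqref{eq:gen} to the non-negative function $\Sigma_L-\Sigma_\ell$. By \eqref{eq:aLip} and \eqref{eq:gapsPi},
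\[
\beta\,\E\int_0^T(A_\ell-A_L)(X_t)\,dt\le(\Sigma_L-\Sigma_\ell)(x^N)+CL+C\eps/\ell .
\]
Since $N\ell\to\infty$, Condition \ref{I2}, \eqref{eq:gapsPi} and \eqref{eq:cube} imply
\begin{equation}\label{eq:defect}
\lim_{L\to0}\limsup_{N\to\infty}\E\int_0^T\bigl(\|\rho_t^{\ell/2}\|_{L^3}^3-\|\rho_t^{L/2}\|_{L^3}^3\bigr)dt=0,
\end{equation}
where $\rho_t^a$ is computed at $x=X_t$.

For $y,z\ge0$ we have $y^3-z^3-3z^2(y-z)\ge|y-z|^3$. For $f\ge0$ and an even probability density $\mathsf c$, this inequality and Jensen's give
\[
\|f\|_{L^3}^3-\|\mathsf c*f\|_{L^3}^3\ge\iint\mathsf c(z-y)\,|f(y)-\mathsf c*f(z)|^3\,dy\,dz\ge\|f-\mathsf c*\mathsf c*f\|_{L^3}^3 .
\]
The integrand in \eqref{eq:defect} is therefore at least $\|\rho_t^{\ell/2}-\rho_t^{L-\ell/2}\|_{L^3}^3$.

Let $\mathsf H$ be the Hilbert transform, normalized by $\mathsf H\mathsf c_a(y)=y/(\pi(y^2+a^2))$. Then $(S^\ell-S^L)(x)_i$ is the value at $x_i$ of $\frac\pi2\,\mathsf c_{\ell/2}*\mathsf H(\rho^{\ell/2}-\rho^{L-\ell/2})$. By the inequalities of Jensen and H\"older and the boundedness of $\mathsf H$ on $L^3$,
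\[
\|S^\ell-S^L\|^2\le C\,\|\rho^{\ell/2}-\rho^{L-\ell/2}\|_{L^3}^2\,\|\rho^{\ell/2}\|_{L^3}.
\]
The quantity $\E\int\|\rho_t^{\ell/2}\|_{L^3}^3dt$ is bounded, by Lemma~\ref{l:gaps} and \eqref{eq:cube}. We conclude that
\[
\lim_{L\to0}\limsup_{N\to\infty}\E\int_0^T\|(S^\ell-S^L)(X_t)\|^2dt=0 .
\]
For fixed $L$, Lemma~\ref{l:meanfield} gives $\|(S^L+\sK-v^L_t)(X_t)\|_\infty\to0$ in probability. It also gives $\E\int\|u_t(X_t)\|^2dt\to\|u\|_\HH^2$ for all $u\in\mathcal S$. Hence $(v^L)$ is Cauchy in $\HH$, and the lemma follows from the triangle inequality.
\end{proof}

Since $\mu_t$ has no atoms, symmetrizing \eqref{eq:v} gives, for $g\in\mathcal S$,
\begin{equation}\label{eq:vGamma}
\langle v,g\rangle_\HH=\int_0^T\!\!\iint\Gamma_{g_t}\,d\mu_t\,d\mu_t\,dt .
\end{equation}
To obtain \eqref{eq:dysonI}, let $N\to\infty$ in It\^o's formula for $\Sigma_L$, using \eqref{eq:cube}, and then let $L\to0$. This shows that $\rho\in L^3$ and proves the second equality there. The first follows from $v=\frac\pi2\mathsf H\rho$ and the identity $\int(\mathsf H\rho)^2\rho=\frac13\int\rho^3$ \cite{Voi}.

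\section{Local asymptotic normality}\label{s:lan}

\subsection{Removing the singular perturbation}

Let $s(t)=t_{m+1}-t$ for $t\in[t_m,t_{m+1})$. The following bound is used for both Theorem~\ref{t:lan} and Theorem~\ref{t:rates}.

\begin{proposition}[Coupling two parameters]\label{p:coupling}
Let $X$ be the forced system with parameter $\beta$ and forcing $\eta u$, where $|\eta|\le\beta/2$. For every deterministic measurable function $\ell(t)>0$,
\[
\KL(\PP_{\beta,\eta u}\,|\,\PP_{\beta+\eta})\le\frac{C\eta^2}{\delta^2}\,\E\int_0^T\Bigl(\bigl\|(S^{\ell(t)}+\sK-u_t)(X_t)\bigr\|^2+\frac{\Pi_{\ell(t)}(X_t)}{s(t)}\Bigr)dt,
\]
where $C$ does not depend on $u$.
\end{proposition}

\begin{proof}
Assume that the right side is finite, and put $\vartheta=\beta+\eta$. On $[t_m,t_{m+1})$, let $Y$ solve \eqref{eq:model} with parameter $\vartheta$, the same noise, $Y_{t_m}=X_{t_m}$, and the further drift $-U_t$, where
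\[
U_t=\eta\,(S^{\ell(t)}+\sK-u_t)(X_t)+\frac{w_t}{s(t)},\qquad w=Y-X .
\]
Then
\[
\dot w=(b_N+\vartheta\sK)(Y)-(b_N+\vartheta\sK)(X)+\bigl[\vartheta S(Y)-\beta S(X)-\eta S^{\ell(t)}(X)\bigr]-\frac ws .
\]
Since $\dot s=-1$, inequality \eqref{eq:pair} gives
\[
\frac d{dt}\frac{\|w\|^2}s+\frac{\|w\|^2}{s^2}\le C\frac{\|w\|^2}s+C\eta^2\frac{\Pi_{\ell(t)}(X)}s .
\]
By Gronwall's lemma, $\sup\|w\|^2/s+\int\|w\|^2s^{-2}dt\le C\eta^2\int\Pi_{\ell(t)}(X_t)s^{-1}dt$ on this interval. Thus $U$ is square integrable and $w_t\to0$ as $t\uparrow t_{m+1}$. Lemma~\ref{l:entropy} completes the proof.
\end{proof}

Suppose now that $n\eps\to0$ and $\eta=h_N\delta$ with $|h_N|\le R$. Put $\bar\ell=\eps^{2/3}\Delta^{1/3}$ and $s_0=\eps^{1/3}\Delta^{2/3}$, so that $\eps\ll\bar\ell\ll s_0\ll\Delta$. Choose $\ell(t)=\bar\ell$ when $s(t)>s_0$, and $\ell(t)=\sqrt{\eps s(t)}$ otherwise.

On the set $\{s>s_0\}$, the first term in Proposition~\ref{p:coupling} contributes at most $\|v-u\|_\HH^2+o(1)$ by Lemma~\ref{l:velocity}. The second contributes at most $C\bar\ell/s_0\to0$ by \eqref{eq:gapsPi}. On the set $\{s\le s_0\}$, the integrand is at most $C_u(1+\Psi_{\ell(t)})$. By \eqref{eq:gapsA} with $\alpha=0$, this set contributes at most
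\[
\frac{C_u}\Delta\int_0^{s_0}\Bigl(1+\sqrt{\frac\eps s}\Bigr)ds\longrightarrow0 .
\]
Therefore
\begin{equation}\label{eq:stepA}
\limsup_{N\to\infty}\TV(\PP_{\beta+\eta},\PP_{\beta,\eta u})\le CR\,\|v-u\|_\HH,\qquad u\in\mathcal S .
\end{equation}

\subsection{Linear statistics}

For $g\in\mathcal S$ put $M_N(g)=N^{-1/2}\sum_i\int_0^Tg_t(X^i_t)\,dB^i_t$.

\begin{lemma}[Fluctuation and response]\label{l:linear}
Let $g$ be a backward solution on $[\tau,\tau']$, and put $F_t(x)=N^{-1}\sum_i\int_0^{x_i}g_t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For the system \eqref{eq:model}, the variable $L_N=F_{\tau'}(X_{\tau'})-F_\tau(X_\tau)$ satisfies
\[
r_N(L_N-\E L_N)-M_N(g)\to0\quad\text{in }L^2 .
\]
The same holds if, in $L_N$, the endpoints are replaced by points of $[\tau,\tau']$ converging to them.
\item Let $X$ be a forced system with parameter $\beta_N\to\beta$. Let $\lambda\in\{0,1\}$, $k\in\mathcal S$ and $0\ne\eta'\to0$. Let $Y$ start from $Y_\tau=X_\tau$, with the same noise, parameter $\beta_N+\lambda\eta'$ and additional forcing $\eta'k$. Then $w=(Y-X)/\eta'$ satisfies $\|w_t\|\le C$ and
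\[
\sup_{\tau\le t\le\tau'}\E\Bigl|\langle w_t,g_t(X_t)\rangle-\int_\tau^t\!\!\int(\lambda v_r+k_r)g_r\,d\mu_r\,dr\Bigr|\to0 .
\]
This also holds for the noiseless system.
\end{enumerate}
\end{lemma}

\begin{proof}
For a forced system with parameter $\beta_N$, It\^o's formula and \eqref{eq:backward} give
\begin{equation}\label{eq:itoF}
dF_t(X_t)=\bigl(c(t)+\mathcal R_t(X_t)\bigr)dt+\sqrt\eps\,\langle g_t(X_t),dB_t\rangle,
\end{equation}
where $c(t)$ depends only on $g$ and $\mu$, and
\begin{align*}
\mathcal R_t(x)={}&\beta\iint\Gamma_{g_t}\,d(\mu^x-\mu_t)^{\otimes2}+(\beta_N-\beta)\iint\Gamma_{g_t}\,d\mu^x\,d\mu^x\\
&+\int\Bigl(\frac\eps2g_t'(y)+(\eps\tilde b+\eta u_t)(y)\,g_t(y)-\frac{\beta_N}N\Gamma_{g_t}(y,y)\Bigr)\mu^x(dy).
\end{align*}
Since $\Gamma_{g_t}$ is bounded in $C_b^2$, we have, uniformly in $t$ and $x$,
\begin{equation}\label{eq:gradR}
\|\nabla\mathcal R_t(x)\|\le C\,\mathsf d(\mu^x,\mu_t)+o(1).
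\end{equation}
By \eqref{eq:poincare} and Lemma~\ref{l:meanfield}, $\sup_t\Var\mathcal R_t(X_t)=o(\delta^2)$. The martingale in \eqref{eq:itoF} is $\delta M_N(g)$, which proves (i).

For (ii), the bound on $w$ follows from \eqref{eq:pair} with $\ell=\infty$. Subtract \eqref{eq:itoF} from the corresponding formula for $Y$ and divide by $\eta'$. The left side is $\langle w_t,g_t(X_t)\rangle+O(\eta')$. The martingale is $O(\delta)$ in $L^2$. The difference of the terms $\mathcal R$ tends to zero by \eqref{eq:gradR}, applied on the segment from $X_t$ to $Y_t$. What remains is the time integral of
\[
\frac\lambda{N^2}\sum_{i\ne j}\Gamma_{g_r}(Y^i_r,Y^j_r)+\langle k_r(Y_r),g_r(Y_r)\rangle .
\]
It has the stated limit by Lemma~\ref{l:meanfield} and \eqref{eq:vGamma}.
\end{proof}

\subsection{Directions that the observations do not see}

A forcing orthogonal to $\mathcal V$ does not shift linear statistics at the observation times. We show that it does not affect any other statistic either. For this we need its effect to disappear fast enough as an observation time approaches.

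Identify $x\in\R^N$ with the step function on $(0,1)$ equal to $x_i$ on the $i$-th interval of length $1/N$. Then $\|\cdot\|$ is the norm of $L^2(0,1)$. By Lemma~\ref{l:meanfield}, $X_t$ converges in measure to the quantile function $Q_t$ of $\mu_t$. Since $\mu_t$ has no atoms, the functions $\phi\circ Q_t$ with $\phi\in C_b^\infty$ are dense in $L^2(0,1)$.

\begin{lemma}[Time regularity of the response]\label{l:response}
There is a bounded linear operator $\sR:\HH\to H^1([\tau,\tau'];L^2(0,1))$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ is orthogonal to all backward solutions on $[\tau,\tau']$, then $\sR_{\tau'}k=0$.
\item In Lemma~\ref{l:linear}\textup{(ii)} with $\lambda=0$ and $\beta_N=\beta$, we have $\limsup_N\E\|w_t\|^2\le\|\sR_tk\|^2$ for all $t\in[\tau,\tau']$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $k\in\mathcal S$, and let $x_t$ be the noiseless unforced system. Put $\mathcal L=-DS$, so that
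\[
\mathcal E:=\langle z,\mathcal L(x)z\rangle=\frac1{4N^2}\sum_{i\ne j}\frac{z_{ij}^2}{x_{ij}^2}.
\]
Let $z=z^N$ solve the linearized equation
\[
\dot z=-\beta\mathcal L(x_t)z+f,\qquad f=D\sa(x_t)z+k_t(x_t),\qquad z_\tau=0 .
\]
Taking the scalar product with $z$ gives $\sup\|z\|^2+\int\mathcal E\,dt\le C\int\|k_t(x_t)\|^2dt$.

By \eqref{eq:three} with $q=1$, we have $\|S\|^2=(4N^3)^{-1}\sum_{i\ne j}x_{ij}^{-2}$. This is the Calogero--Moser potential, which is convex on $W_N$. Hence $\|\mathcal Lz\|^2+\langle S,D^2S[z,z]\rangle\ge0$. Since $S$ is a gradient, this can be rewritten as
\[
\langle z,D\mathcal L[S]\,z\rangle\le\|\mathcal Lz\|^2 .
\]
Moreover $|\langle z,D\mathcal L[\sa]\,z\rangle|\le2\Lambda\mathcal E$ by \eqref{eq:aLip}. Since $\dot x=\beta S+\sa$, we get
\[
\beta\dot{\mathcal E}\le2\beta\langle\dot z,\mathcal Lz\rangle+\beta^2\|\mathcal Lz\|^2+C\mathcal E=\|f\|^2-\|\dot z\|^2+C\mathcal E .
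\]
Integrating gives $\limsup_N\|z^N\|_{H^1}\le C\|k\|_\HH$, with $C$ independent of $k$.

For fixed $N$, $z^N$ is the limit as $\eta'\to0$ of the process $w$ in Lemma~\ref{l:linear}(ii). Apply that lemma with $\eta'$ tending to zero sufficiently fast. Every weak limit point $z$ of $(z^N)$ in $H^1$ then satisfies
\begin{equation}\label{eq:dual}
\langle z_t,g_t\circ Q_t\rangle=\int_\tau^t\!\!\int k_rg_r\,d\mu_r\,dr
\end{equation}
for every $t$ and every backward solution $g$ on $[\tau,t]$. By Lemma~\ref{l:backward} and density, \eqref{eq:dual} determines $z$. The map $\sR k=z$ is thus linear and bounded. It extends to $\HH$, the extension satisfies \eqref{eq:dual}, and (i) follows.

\emph{Strong convergence.} For the noisy system, Lemma~\ref{l:linear}(ii) and \eqref{eq:dual} show that $\langle w_t-\sR_tk,\psi\rangle\to0$ in probability for every $t$ and every $\psi\in L^2(0,1)$. We have
\[
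\frac{S(Y)_i-S(X)_i}{\eta'}=-\frac1{2N}\sum_{j\ne i}\frac{w_{ij}}{X_{ij}Y_{ij}},\qquad X_{ij}Y_{ij}>0 .
\]
The maximum principle and the energy estimate therefore give the deterministic bounds
\[
\|w_t\|_\infty\le C_k,\qquad\frac d{dt}\|w_t\|^2\le C_k,\qquad\int_\tau^{\tau'}\frac1{N^2}\sum_{i\ne j}\frac{w_{ij}^2}{X_{ij}Y_{ij}}\,dt\le C_k .
\]

Divide $(0,1)$ into $J$ equal blocks, and let $\mathsf E_J$ denote averaging over the blocks. Call a block good if both $X_t$ and $Y_t$ oscillate on it by at most $J^{-2/3}$. The good blocks contribute at most $J^{-1/3}N^{-2}\sum_{i\ne j}w_{ij}^2/(X_{ij}Y_{ij})$ to $\|w_t-\mathsf E_Jw_t\|^2$. By monotonicity, at most $2J^{5/6}$ blocks contained in $\{|X_t|\le J^{1/6}\}$ have a larger oscillation of $X_t$, and the same holds for $Y_t$. By Chebyshev's inequality, the bad blocks thus have total length at most $C(1+\|X_t\|^2+\|Y_t\|^2)J^{-1/6}$. Using the bound on $\|w\|_\infty$ there, we obtain
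\[
\E\int_\tau^{\tau'}\|w_t-\mathsf E_Jw_t\|^2dt\le C_kJ^{-1/6}.
\]
Since $\mathsf E_J$ has finite rank, weak convergence now implies $\E\int\|w_t-\sR_tk\|^2dt\to0$. Finally, $\|w_t\|^2\le a^{-1}\int_{t-a}^t\|w_r\|^2dr+C_ka$ for small $a>0$. Since $\sR k$ is continuous in time, (ii) follows.
\end{proof}

\begin{proposition}[Only the projection is observed]\label{p:projection}
Let $u,u'\in\mathcal S$ and $\eta=h_N\delta$ with $|h_N|\le R$. Then
\[
\limsup_{N\to\infty}\TV(\PP_{\beta,\eta u},\PP_{\beta,\eta u'})\le\frac R2\,\|\sP(u'-u)\|_\HH .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{l:entropy} with $Y=X$ and $U=\eta(u'-u)(X)$ gives the bound without $\sP$. This settles the case $n\to\infty$, so let $n$ be constant. We may assume that $h_N\ne0$.

Fix $k\in\mathcal S$ and $0<a<\Delta$. Let $X$ and $Y$ have forcings $\eta u$ and $\eta(u+k)$, and put $w=(Y-X)/\eta$. In each interval $[t_m,t_{m+1})$, start from $Y_{t_m}=X_{t_m}$ and apply no control before $t_{m+1}-a$. Afterwards take $U_t=\eta(k_t(X_t)+w_t/s(t))$. As in Proposition~\ref{p:coupling}, $w$ vanishes at $t_{m+1}$, and
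\[
\int_{t_{m+1}-a}^{t_{m+1}}\frac{\|w_t\|^2}{s(t)^2}\,dt\le\frac Ca\,\|w_{t_{m+1}-a}\|^2 .
\]
Let $\sR^m$ be the operator of Lemma~\ref{l:response} for $[t_m,t_{m+1}]$. Lemmas~\ref{l:entropy} and~\ref{l:response}(ii) give
\[
\limsup_N\TV(\PP_{\beta,\eta u},\PP_{\beta,\eta(u+k)})\le CR\,\mathfrak e_a(k),
\]
with $C$ independent of $k$ and $a$, where
\[
\mathfrak e_a(k)^2=\sum_m\Bigl(\|k\mathbf 1_{[t_{m+1}-a,t_{m+1}]}\|_\HH^2+\frac1a\|\sR^m_{t_{m+1}-a}k\|^2\Bigr).
\]
The upper limit in the proposition is therefore at most $CR\,\mathfrak e_a(k)+\frac R2\|u'-u-k\|_\HH$.

Both terms are continuous in $k\in\HH$, so we may take $k=(1-\sP)(u'-u)$. For this $k$ we have $\sR^m_{t_{m+1}}k=0$, and hence
\[
\frac1a\|\sR^m_{t_{m+1}-a}k\|^2\le\int_{t_{m+1}-a}^{t_{m+1}}\|\partial_t\sR^m_tk\|^2dt .
\]
Thus $\mathfrak e_a(k)\to0$ as $a\to0$.
\end{proof}

\subsection{Likelihood expansion and efficiency}

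\begin{proof}[Proof of Theorem~\ref{t:lan}]
Let $g\in\mathcal V$ and $\eta=h_N\delta$ with $|h_N|\le R$. Combine \eqref{eq:stepA} with Proposition~\ref{p:projection} and let $u\to v$. This gives
\begin{equation}\label{eq:final}
\limsup_N\TV(\PP_{\beta+\eta},\PP_{\beta,\eta g})\le\frac R2\,\|\sP v-g\|_\HH .
\end{equation}
By Girsanov's theorem, $d\PP_{\beta,\eta g}/d\PP_\beta$ is the conditional expectation, given the observations, of
\[
\mathcal D_N=\exp\Bigl(h_NM_N(g)-\frac{h_N^2}2\int_0^T\|g_t(X_t)\|^2dt\Bigr).
\]
The integral converges to $\|g\|_\HH^2$. By the martingale central limit theorem, $M_N(g)\to\mathcal N(0,\|g\|_\HH^2)$ in law.

By Lemma~\ref{l:linear}(i), $M_N(g)=\xi_N(g)+o_{\PP}(1)$, where $\xi_N(g)$ is a centred linear statistic of the observations. Hence $\mathcal D_N$ differs by $o_\PP(1)$ from a function of the observations. It is also bounded in $L^2$. Truncating that function shows that $\mathcal D_N$ differs from its conditional expectation by $o(1)$ in $L^1$. Since the sequence $(h_N)$ was arbitrary, \eqref{eq:final} yields
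\[
\limsup_N\sup_{|h|\le R}\E_\beta\Bigl[1\wedge\Bigl|\frac{d\PP_{\beta+h\delta}}{d\PP_\beta}-e^{h\xi_N(g)-h^2\|g\|_\HH^2/2}\Bigr|\Bigr]\le R\,\|\sP v-g\|_\HH .
\]
Choose $g_j\in\mathcal V$ converging to $\sP v$, and put $\xi_N=\xi_N(g_{j(N)})$ with $j(N)\to\infty$ sufficiently slowly. Taking logarithms proves the theorem.
\end{proof}

The next lemma provides a preliminary estimator. It requires no relation between $n$ and $\eps$.

\begin{lemma}[Preliminary estimator]\label{l:pilot}
Under \ref{D2} there are $\Theta$-valued estimators $\widetilde\beta_N$ such that $\sup_{\beta\in\Theta}\E_\beta(\widetilde\beta_N-\beta)^2\le C\delta^2$ for large $N$.
\end{lemma}

\begin{proof}
Enumerate as $(\tau_j,f_j)$ the pairs in which $\tau$ belongs to a countable dense subset of $\mathcal T$ and $f(x)$ is $\cos(qx)/(1+q)$ or $\sin(qx)/(1+q)$, with $q>0$ rational. Let $V_j=\int f_j\,d\mu^{X_t}$, where $t$ is the last observation time not exceeding $\tau_j$. Put $e_N(\vartheta)=\E_\vartheta V$ and $\|V\|_*^2=\sum_j2^{-j}V_j^2$. The function $e_N$ is continuous by \eqref{eq:sync}. Let $\widetilde\beta_N$ be the smallest minimizer of $\|V-e_N(\cdot)\|_*$ on $\Theta$. By \eqref{eq:poincare},
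\[
\E_\beta\|e_N(\widetilde\beta_N)-e_N(\beta)\|_*^2\le4\,\E_\beta\|V-e_N(\beta)\|_*^2\le C\delta^2 .
\]
It remains to show that $\|e_N(\vartheta)-e_N(\beta)\|_*\ge c|\vartheta-\beta|$ on $\Theta^2$ for large $N$.

Suppose that the ratio tends to zero along sequences $\beta_N\to\beta$ and $\vartheta_N\to\vartheta$. Lemma~\ref{l:meanfield} and injectivity give $\vartheta=\beta$. Apply Lemma~\ref{l:linear}(ii) from time zero with $\lambda=1$ and $k=0$. For a backward solution $g$ on $[0,\tau_j]$, it shows that $|\langle v,g\rangle_\HH|\le C\|g_{\tau_j}\|_{L^2(\mu_{\tau_j})}$. If $g_{\tau_j}=f_j'$, it also shows that $\langle v,g\rangle_\HH$ is the limit of the $j$-th difference quotient of $e_N$, which is zero. By density, $v$ is orthogonal to all backward solutions on $[0,\tau]$ for every $\tau\in\mathcal T$. Every backward solution can be continued to time zero, so these span $\mathcal V$. Hence $I(\beta)=0$, contrary to \ref{D2}.
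\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eff}]
We use Le Cam's construction \cite{LY}. Let $\bar\beta$ be a point of $\delta\mathbb Z$ nearest to $\widetilde\beta_N$. Let $l_\pm$ be the log-likelihood ratio of $\bar\beta\pm\delta$ against $\bar\beta$. Put
\[
\widehat\beta_N=\bar\beta-\frac\delta2\,\frac{l_+-l_-}{l_++l_-},
\]
and $\widehat\beta_N=\bar\beta$ if this is undefined. Outside an event of arbitrarily small probability, $\bar h=(\bar\beta-\beta)/\delta$ takes one of boundedly many bounded deterministic values. Theorem~\ref{t:lan} thus gives
\[
l_\pm=\pm\bigl(\xi_N-\bar hI(\beta)\bigr)-\tfrac12I(\beta)+o_\PP(1).
\]
Substitution yields $r_N(\widehat\beta_N-\beta)=\xi_N/I(\beta)+o_\PP(1)$. Regularity follows from Le Cam's third lemma.
\end{proof}

\section{Optimal rates}\label{s:rates}

In this section $\eps=\delta=1/N$, and there is no forcing.

\subsection{The lower bound}

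\begin{proof}[Proof of Theorem~\ref{t:rates}(a)]
Apply Proposition~\ref{p:coupling} with $u=0$ and $\ell(t)^2=\min\{s(t),\Delta/2\}/N$. The integrand is at most $C(1+\Psi_{\ell(t)})$. By \eqref{eq:gapsA} and \eqref{eq:kappa}, its expected integral is at most
\[
C\kappa_\beta(\sqrt{N\Delta})+\frac C\Delta\int_0^{\Delta/2}\kappa_\beta(\sqrt{Ns})\,ds\le C\kappa_\beta(\sqrt{N\Delta}).
\]
This proves \eqref{eq:KLmain}.

Take $\vartheta=\beta-3c/r_{N,n}(\beta)$, with $c\le1/3$ so small that $\TV(\PP_\beta,\PP_\vartheta)\le1/2$. Since $r_{N,n}(\vartheta)\ge r_{N,n}(\beta)$, no value of $\widehat\beta$ is within the required distance of both parameters. One of the two error probabilities is therefore at least $1/4$.
\end{proof}

\subsection{Gaps below the mean spacing}

For the upper bound we must show that close pairs are frequent and that large clusters are rare. From now on the constants are uniform in $\beta\in\Theta$. Put
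\[
\omega_i(x)=\sum_{j\ne i}\chi_\ell(x_{ij}),\qquad\Omega_\ell(x)=\frac1N\sum_i\bigl(\omega_i(x)+\omega_i(x)^4\bigr).
\]

\begin{lemma}[Clusters]\label{l:cluster}
For large $N$, $t\in[T/2,T]$ and $\zeta=N\ell\le1$,
\[
\E\,\Omega_\ell(X_t)\le C\zeta^2\kappa_\beta(\zeta),\qquad\E A_\ell(X_t)\le C\kappa_\beta(\zeta),\qquad\frac1N\sum_i\PP\bigl(\gamma_i(X_t)<\ell\bigr)\le C\zeta^{1+\beta}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{eq:A}.

\emph{Comparison with the circle.} The process $\widetilde X_\tau=e^{-\tau/2}X_{e^\tau}$, $\tau\le\log T$, has noise variance $1/N$ and drift $\beta S+\tilde\sa$, where $\tilde\sa_{i+1}-\tilde\sa_i\ge-\lambda\gamma_i(\widetilde X)$ with $\lambda=\Lambda T+1/2$. Let $Y$ be Dyson's motion on a circle of length $L$, lifted so that $Y^1\le\dots\le Y^N\le Y^1+L$. It has noise variance $1/N$ and drift
\[
\frac\beta{2N}\sum_{j\ne i}\frac\pi L\cot\frac{\pi(Y^i-Y^j)}L .
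\]
It exists as a strong solution for all $\beta>0$, and the gap law of the circular $\beta$-ensemble is invariant for it \cite{CL01,ASZ}.

The function $\frac\pi L\cot\frac{\pi y}L-\frac1y$ is smooth and odd on $(-L,L)$, with derivative at most $-\pi^2/(3L^2)$. If $L$ is so small that $\beta\pi^2/(6L^2)\ge\lambda$ on $\Theta$, then Lemma~\ref{l:compare} applies to $\widetilde X$ and $Y$. Starting $Y$ in equilibrium at time $\tau_0$ gives
\[
\sum_i\bigl(\gamma_i(Y_\tau)-\gamma_i(\widetilde X_\tau)\bigr)_+\le Le^{-\lambda(\tau-\tau_0)} .
\]
Let $\tau_0\to-\infty$. It follows that the gaps of $X_t$ stochastically dominate a fixed multiple of the gaps of the circular $\beta$-ensemble. All quantities in the lemma are non-increasing in the gaps. It is therefore enough to bound them for that ensemble on the unit circle, with $|x_{ij}|$ replaced by the arc distance $d_{ij}$.

\emph{The circular ensemble.} Its $k$-point correlation functions satisfy
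\begin{equation}\label{eq:corr}
\varrho_k\le C_kN^k\prod_{i<j\le k}(Nd_{ij})^\beta .
\end{equation}
This bound is known; see \cite{FW,AN}. We recall why it is uniform in $\beta$. By H\"older's inequality and rotation invariance, the integral over the other $N-k$ points is largest when the $k$ given points coincide. The Morris integral evaluates that case. As computed in \cite[Section~2]{FW}, its ratio to the partition function is a continuous function of $\beta$ times
\[
\prod_{j=1}^{k-1}\frac{\Gamma(1+\beta(N+j)/2)}{\Gamma(1+\beta(N-j)/2)}\le C_kN^{\beta k(k-1)/2},
\]
where $\Gamma$ is Euler's function. This gives \eqref{eq:corr}, and the case $k=2$ gives the third bound of the lemma.

Write $\omega_i=\omega_i'+\omega_i''$, according to whether $d_{ij}\le1/N$ or not. Let $p\in\{1,4\}$. Expand $(\omega_i')^p$, keep one factor $\chi_\ell$, and bound the others by one. Then \eqref{eq:corr} with $k\le5$ gives
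\[
\E\frac1N\sum_i(\omega_i')^p\le C\int_0^1\frac{\zeta^2y^\beta}{y^2+\zeta^2}\,dy\le C\zeta^2\kappa_\beta(\zeta).
\]
Divide the circle into $N$ equal arcs. By \eqref{eq:corr}, the numbers $\nu_a$ of points in these arcs have bounded fifth moments. If the $i$-th point lies in the arc $a$, then $\omega_i''\le C\zeta^2\sum_{|l|\le N/2}\nu_{a+l}/(1+l^2)$. H\"older's inequality gives $\E N^{-1}\sum_i(\omega_i'')^p\le C\zeta^{2p}$.
\end{proof}

\begin{lemma}[Close pairs]\label{l:lower}
There is $c>0$ with the following property. If $\zeta=N\ell\le1$ and $\log(1/\zeta)=o(N)$, then
\[
\inf_{\beta\in\Theta}\PP_\beta\Bigl(\int_{2T/3}^TA_\ell(X_t)\,dt\ge c\,\kappa_\beta(\zeta)\Bigr)\longrightarrow1 .
\]
\end{lemma}

\begin{proof}
Put $y_i=N\gamma_i(X_t)$ and $R=16R_0$. By \eqref{eq:moment}, with probability tending to one, at least $3N/4$ particles lie in $[-2R_0,2R_0]$ at all times. On that event, at least $N/4$ indices satisfy $y_i<R$ at each time.

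Define $\lambda>0$ and a function $\varphi$ with $\varphi(0)=0$ by
\[
\int_0^Rr^\beta\Bigl(\frac\lambda{r^2+\zeta^2}-1\Bigr)dr=0,\qquad\varphi'(y)=y^{-\beta}\int_0^{y\wedge R}r^\beta\Bigl(\frac\lambda{r^2+\zeta^2}-1\Bigr)dr .
\]
Then $\lambda\le C/\kappa_\beta(\zeta)\le C\min\{1,\zeta^{1-\beta}\}$. The bracket is decreasing in $r$, so $\varphi'\ge0$, and $\varphi'=0$ on $[R,\infty)$.

Dropping the term $-1$ gives $\varphi'(y)\le Cy^{-\beta}$ directly, and $\varphi'(y)\le C/y$ after the substitution $r=yr'/R$. For $y\le\zeta$ it gives $\varphi'(y)\le\lambda/\zeta$. Hence
\[
\varphi'(y)\le C\min\bigl\{(y\vee\zeta)^{-1},(y\vee\zeta)^{-\beta}\bigr\},\qquad0\le\varphi\le C\log(e/\zeta)=o(N).
\]

The other particles only compress a gap, as the formula for $D_i$ in Lemma~\ref{l:compare} shows. The drift of $y_i$ is therefore at most $N\beta/y_i+\Lambda y_i$, and its quadratic variation is $2N\,dt$. By It\^o's formula,
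\[
d\,\frac1N\sum_i\varphi(y_i)\le\sum_i\Bigl(\frac\lambda{y_i^2+\zeta^2}-1\Bigr)\mathbf 1_{y_i<R}\,dt+C\,dt+d\mathfrak m_t,
\]
where $\mathfrak m$ is a martingale. By the third bound of Lemma~\ref{l:cluster}, the variance of its increment over $[2T/3,T]$ is at most
\[
\frac4N\sum_i\int_{2T/3}^T\E\,\varphi'(y_i)^2dt\le\frac CN\sum_i\int_{2T/3}^T\E\,(y_i\vee\zeta)^{-1-\beta}dt\le C\log(e/\zeta).
\]
Integrate in time and divide by $N$. With probability tending to one,
\[
\lambda\int_{2T/3}^T\frac1N\sum_i\frac{dt}{y_i^2+\zeta^2}\ge\frac T{13}.
\]
By \eqref{eq:A}, $A_\ell\ge(2N)^{-1}\sum_i(y_i^2+\zeta^2)^{-1}$, which completes the proof.
\end{proof}

\subsection{An estimator attaining the rate}

We use a martingale estimating function \cite{BS} built from the logarithmic energy, smoothed at a scale slightly above the displacement in one time step. Fix a large constant $M$ and put
\[
\ell_0=\sqrt{\Delta/N},\qquad\ell=M\ell_0 .
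\]
Let $P^\vartheta_t$ be the transition semigroup of \eqref{eq:model}, and define
\[
G(\vartheta)=\sum_{T/2\le t_m<T}\Bigl(\Sigma_\ell(X_{t_{m+1}})-P^\vartheta_\Delta\Sigma_\ell(X_{t_m})\Bigr).
\]
Let $\widehat\beta$ be the smallest minimizer of $|G|$ on $\Theta\cap[\widetilde\beta_N-M/N,\widetilde\beta_N+M/N]$.

\begin{proof}[Proof of Theorem~\ref{t:rates}(b)]
With constants independent of $M$, we show that
\begin{equation}\label{eq:goal}
\limsup_N\sup_{\beta\in\Theta}\PP_\beta\bigl(r_{N,n}(\beta)\,|\widehat\beta-\beta|>CM^2\bigr)\le CM^{-1/2}.
\end{equation}
Write $\kappa=\kappa_\beta(N\ell)$. By \eqref{eq:kappa}, $\kappa_\beta(N\ell_0)\le M\kappa$, so $r_{N,n}(\beta)\le N\sqrt{M\kappa}$. By Lemma~\ref{l:pilot}, $|\widetilde\beta_N-\beta|\le M/N$ outside an event of probability $CM^{-2}$. Then $\beta$ lies in the search interval and $|\widehat\beta-\beta|\le2M/N$. This suffices for the parameters with $\kappa<M$. We may thus assume that $\kappa\ge M$, which forces $N\ell<1$ and $\Delta<1/N$.

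\emph{Fluctuation.} The terms of $G(\beta)$ are martingale differences. By \eqref{eq:poincare}, \eqref{eq:ineqs} and Lemma~\ref{l:cluster},
\begin{equation}\label{eq:varG}
\E_\beta G(\beta)^2\le\frac{C\Delta}{N^2}\sum_m\E\|S^\ell(X_{t_{m+1}})\|^2\le\frac{C\kappa}{N^2}.
\end{equation}

\emph{Response.} Let $\vartheta=\beta+\eta\in\Theta$ with $|\eta|\le2M/N$. On $[t_m,t_{m+1}]$, let $Y$ be the system with parameter $\vartheta$, the same noise and $Y_{t_m}=X_{t_m}$. Write $w=Y-X$, and let $\E_m$ be the conditional expectation given the past at time $t_m$. By \eqref{eq:gen}, $(\mathcal G_\vartheta-\mathcal G_\beta)\Sigma_\ell=\eta(A_\ell+O(1))$. Hence
\begin{equation}\label{eq:Gdiff}
G(\beta)-G(\vartheta)=\eta\bigl(\mathcal M+O(1)\bigr)+\sum_m\int_{t_m}^{t_{m+1}}\E_m\bigl[\mathcal G_\vartheta\Sigma_\ell(Y_t)-\mathcal G_\vartheta\Sigma_\ell(X_t)\bigr]dt,
\end{equation}
where $\mathcal M=\sum_m\E_m\int_{t_m}^{t_{m+1}}A_\ell(X_t)\,dt$. We bound the last sum by $|\eta|$ times a variable that does not depend on $\vartheta$.

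Apply \eqref{eq:pair} at the scale $\ell_0$. By \eqref{eq:ineqs}, $\Pi_{\ell_0}\le4\Delta A_{\ell_0}$ and $\|S^{\ell_0}\|^2\le2A_{\ell_0}$, so
\[
\frac d{dt}\|w\|^2\le\Bigl(C+\frac1\Delta\Bigr)\|w\|^2+C\eta^2\Delta\bigl(1+A_{\ell_0}(X_t)\bigr).
\]
Therefore
\[
\|w_t\|^2\le\eta^2\mathcal W_m,\qquad\mathcal W_m=C\Delta\int_{t_m}^{t_{m+1}}\bigl(1+A_{\ell_0}(X_r)\bigr)dr,
\]
and $\E\mathcal W_m\le CM\Delta^2\kappa$ by Lemma~\ref{l:cluster}. Moreover, \eqref{eq:sync} gives the deterministic bound
\[
\|w_t\|_\infty\le\sqrt N\,\|w_t\|\le C|\eta|\sqrt{N\Delta}\le C\ell .
\]
It follows that $\omega_i(z)\le C\omega_i(X_t)$ for all $z$ on the segment from $X_t$ to $Y_t$.

Differentiate \eqref{eq:A} and \eqref{eq:gen}, using $|\chi_\ell'|\le\chi_\ell/\ell$. The quotient $(\sa_i-\sa_j)/x_{ij}$ is bounded, and its derivative in $x_l$ is $O(1)$ for $l\in\{i,j\}$ and $O(1/N)$ otherwise. Since $N\ell^2\le1$, we obtain
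\[
\bigl|(\nabla\mathcal G_\vartheta\Sigma_\ell)_i\bigr|\le C+\frac C{N^2\ell^3}\Bigl(\omega_i+\omega_i^2+\sum_{j\ne i}\chi_\ell(x_{ij})\,\omega_j\Bigr).
\]
By the inequalities of Cauchy--Schwarz and Young,
\[
\sum_i\Bigl(\sum_{j\ne i}\chi_\ell(x_{ij})\,\omega_j\Bigr)^2\le\sum_{i\ne j}\chi_\ell(x_{ij})\,\omega_i\omega_j^2\le\sum_i\omega_i^4 .
\]
The last sum in \eqref{eq:Gdiff} is thus at most $|\eta|\mathcal Z$ in absolute value, where
\[
\mathcal Z=C\sum_m\int_{t_m}^{t_{m+1}}\E_m\Bigl[\Bigl(1+\frac{\Omega_\ell(X_t)^{1/2}}{N^2\ell^3}\Bigr)\mathcal W_m^{1/2}\Bigr]dt .
\]
Since $N\ell^2=M^2\Delta$, Lemma~\ref{l:cluster} and Cauchy--Schwarz give
\begin{equation}\label{eq:Z}
\E\mathcal Z\le C\,\frac{\sqrt\kappa}{M^2\Delta}\,\Delta\sqrt{M\kappa}=CM^{-3/2}\kappa .
\end{equation}

\emph{Conclusion.} The variable $\mathcal M$ is the compensator of $\sum_m\int_{t_m}^{t_{m+1}}A_\ell(X_t)\,dt$. Since $\log n=o(N)$, Lemma~\ref{l:lower} applies, and Lenglart's inequality yields
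\[
\PP\bigl(\mathcal M\le c\kappa M^{-1/2}\bigr)\le M^{-1/2}+\PP\Bigl(\int_{2T/3}^TA_\ell(X_t)\,dt<c\kappa\Bigr)\le M^{-1/2}+o(1).
\]
Combine this with \eqref{eq:varG} and \eqref{eq:Z}. Outside an event of probability $CM^{-1/2}+o(1)$, we have
\[
|\widetilde\beta_N-\beta|\le\frac MN,\qquad\mathcal M\ge\frac{c\kappa}{\sqrt M},\qquad\mathcal Z\le\frac\kappa M,\qquad|G(\beta)|\le\frac{M\sqrt\kappa}N .
\]
The function $G$ is continuous, so the bound derived from \eqref{eq:Gdiff} holds simultaneously for all admissible $\vartheta$, and in particular for $\vartheta=\widehat\beta$. Since $|G(\widehat\beta)|\le|G(\beta)|$ and $\kappa\ge M$,
\[
|\widehat\beta-\beta|\,\Bigl(\frac{c\kappa}{\sqrt M}-\frac{C\kappa}M\Bigr)\le2|G(\beta)|\le\frac{2M\sqrt\kappa}N .
\]
For large $M$ this gives $|\widehat\beta-\beta|\le CM^{3/2}/(N\sqrt\kappa)\le CM^2/r_{N,n}(\beta)$, which proves \eqref{eq:goal}.
\end{proof}

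\end{document}
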